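# A short proof of the Meeks–Mira–Pérez–Ros theorem on isoperimetric domains of large volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meeks, Mira, Pérez and Ros proved that the Cheeger constant of a non-compact, simply connected homogeneous three-manifold is twice its critical mean curvature. They also proved that, as the volume of isoperimetric domains tends to infinity, their mean curvatures tend to the critical value and their radii diverge. We give a short proof based on two observations. First, the isoperimetric profile is concave, as one sees by comparing a minimizer with its translates. Second, the critical constant mean curvature foliation of $\widetilde{\mathrm{SL}}(2,\mathbb R)$ comes from a single scalar first-order ODE.

## 1. Introduction

Throughout, $X$ is a non-compact, simply connected homogeneous Riemannian three-manifold. We write $|E|$ for volume, $P(E)$ for perimeter and $B(p,r)$ for closed metric balls. A *domain* is a compact region with smooth boundary, not assumed connected. Its *radius* is the largest distance from one of its points to its boundary. Put
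$$I(t)=\inf\{P(D): D\text{ a domain},\ |D|=t\},\qquad \mathrm{Ch}(X)=\inf_{t>0}\frac{I(t)}t .$$
A domain $\Omega$ is *isoperimetric* if $P(\Omega)=I(|\Omega|)$. Its boundary then has constant mean curvature, which we measure with respect to the inward normal. The *critical mean curvature* is
$$H(X)=\inf_\Sigma\,\max_\Sigma |H_\Sigma|,$$
where $\Sigma$ ranges over closed orientable immersed surfaces.

**Theorem** ([MMPR1, Theorem 1.4]).

1. *Suppose that $X$ is not a product $\mathbb S^2\times\mathbb R$ of a round sphere and a line. If $\Omega$ is an isoperimetric domain of volume $t$ and mean curvature $H$, then $\partial\Omega$ is connected and $\mathrm{Ch}(X)<\min\{2H,\ I(t)/t\}$. In particular $H>0$.*
2. *$\mathrm{Ch}(X)=2H(X)=\lim_{t\to\infty}I(t)/t$.*
3. *If $\Omega_n$ are isoperimetric domains with $|\Omega_n|\to\infty$, then their mean curvatures tend to $H(X)$ and their radii tend to infinity.*

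### Previous work

For semidirect products $\mathbb R^2\rtimes_A\mathbb R$, the equality $\mathrm{Ch}(X)=2H(X)$ follows from work of Peyerimhoff and Samiou [PS]; see also [MP]. The only proof of the full theorem that I know is the original one in [MMPR1], which is the source cited in the later works [MPT] and [MMPR2].

That proof has two long parts. The first constructs a constant mean curvature foliation of $\widetilde{\mathrm{SL}}(2,\mathbb R)$ by a continuity method over all left-invariant metrics. It uses curvature estimates for stable surfaces and an implicit function theorem in Hölder spaces. The second proves (3), separately for $\mathrm{Ch}(X)=0$ and $\mathrm{Ch}(X)>0$. It uses curvature estimates for isoperimetric surfaces and the one-sided regular neighborhood theorem of Meeks and Tinaglia.

### What is new

The proof below needs none of those tools and quotes no result of [MMPR1].

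- **The profile $I$ is concave** (§2). This gives $\mathrm{Ch}(X)\le 2H\le I(t)/t$, so the mean curvatures converge without any study of limit surfaces. Concavity is classical under nonnegative Ricci curvature, by a second variation argument going back to Bavard and Pansu [BP]. I have not seen it stated for general homogeneous manifolds.
- **The foliation comes from a scalar periodic ODE** (§3), solved directly for the given metric.
- **One $L^1$ compactness argument gives the radii** for every $X$ (§5).

The foliation and approximation theorems of [MMPR1] follow as well (§6).

Several ideas are retained from earlier work. The symmetries imposed on the foliation, and the comparison of its normal with that of $\partial\Omega$, come from [MMPR1]. Computing the Cheeger constant with boxes comes from [PS]. The minimality of two-dimensional subgroups of $\widetilde{\mathrm{SL}}(2,\mathbb R)$ is in [MP], and Lemma 6 is the classical density argument for perimeter minimizers. All of these steps are proved here.

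### Standard facts used

We use the maximum principle for mean curvature and basic properties of sets of finite perimeter [Ma, Ri]: $L^1_{\rm loc}$ compactness, slicing by balls, and the inequality
$$P(E\cap F)+P(E\cup F)\le P(E)+P(F).\tag{1.1}$$
We also use three facts that are background in [MMPR1] too.

**(F1)** For each $t>0$, the least perimeter among all measurable sets of volume $t$ is attained by a domain [Mo1, Mo2, Ri]. In particular $I>0$, and $P(E)\ge I(|E|)$ whenever $0<|E|<\infty$.

**(F2)** There are $c,t_0>0$ with $I(t)\ge c\,t^{2/3}$ for $t\le t_0$ [Ri].

**(F3)** $X$ is isometric to one of the following [MP, §2]:

- $\mathbb S^2\times\mathbb R$;
- a group $\mathbb R^2\rtimes_A\mathbb R$, with product $(w,z)(w',z')=(w+e^{zA}w',z+z')$ and metric $|e^{-zA}dw|^2+dz^2$;
- $\widetilde{\mathrm{SL}}(2,\mathbb R)$ with a left-invariant metric.

## 2. The profile is concave

**Lemma 1.** *$I$ is concave on $(0,\infty)$.*

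*Proof.* Let $0<d<t$ and let $\Omega$ be isoperimetric of volume $t$. The identity component $G$ of the isometry group acts transitively on $X$. The continuous function $g\mapsto|\Omega\cap g\Omega|$ on $G$ equals $t$ at the identity. It also takes the value $0$, because $\Omega$ is bounded and $X$ is not. Hence some $g$ has $|\Omega\cap g\Omega|=t-d$, and then $|\Omega\cup g\Omega|=t+d$. By (1.1),
$$I(t-d)+I(t+d)\le P(\Omega)+P(g\Omega)=2I(t).$$
A midpoint-concave function that is bounded below is concave. ∎

**Corollary 2.** *The function $I$ is nondecreasing, and $I(t)/t$ decreases strictly to $\mathrm{Ch}(X)$. If $\Omega$ is isoperimetric with volume $t$ and mean curvature $H$, then*
$$\mathrm{Ch}(X)\le 2H\le I(t)/t.\tag{2.1}$$
*If $X$ is diffeomorphic to $\mathbb R^3$, then $\partial\Omega$ is connected.*

*Proof.* A positive concave function on $(0,\infty)$ is nondecreasing. Suppose that $t_1<t_2$ and $I(t_1)/t_1\le I(t_2)/t_2$. The secant line through the corresponding points of the graph is then nonpositive at $0$, and it lies above the graph on $(0,t_1)$. So $I(v)=O(v)$ as $v\to0$, contradicting (F2). Thus $I(t)/t$ decreases strictly, and its limit is its infimum $\mathrm{Ch}(X)$.

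The domains parallel to $\Omega$ give $I(v)\le I(t)+2H(v-t)+o(|v-t|)$ as $v\to t$. By concavity,
$$I(v)\le I(t)+2H(v-t)\qquad\text{for all }v>0.$$
Dividing by $v$ and letting $v\to\infty$ gives the first inequality in (2.1). Letting $v\to0$ gives the second.

Finally, suppose that $X\cong\mathbb R^3$ and that $\partial\Omega$ has at least two components. They bound domains $D_i$, whose union contains $\Omega$. Since $I(|D_i|)\le P(D_i)<I(t)$, we have $|D_i|<t$. This gives the contradiction
$$I(t)=\sum_i P(D_i)\ge\sum_i I(|D_i|)>\frac{I(t)}t\sum_i|D_i|\ge I(t).\qquad ∎$$

## 3. A foliation of constant mean curvature

**Lemma 3.** *Let $\kappa:\mathbb R\to(0,\infty)$ be smooth and $T$-periodic. There are a constant $h>0$ and a smooth $T$-periodic function $u:\mathbb R\to(-1,1)$ such that*
$$u'=h-\kappa\sqrt{1-u^2},\qquad \int_0^T\frac{\kappa u}{\sqrt{1-u^2}}=0 .$$

*Proof.* Let $\mathcal H$ be the set of $h>0$ for which the ODE has a $T$-periodic solution with values in $(-1,1)$.

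If $0<h<\min\kappa$, the right side of the ODE is negative at $u=0$ and positive at $u=-1+\delta$ for small $\delta>0$. The time-$T$ map therefore sends $[-1+\delta,0]$ into itself and has a fixed point. So $\mathcal H\neq\emptyset$.

For a periodic solution, $u'$ vanishes where $|u|$ is largest. Hence
$$1\ge\sqrt{1-u^2}\ge h/\max\kappa\quad\text{everywhere}.$$
Thus $\mathcal H$ is bounded. Also, as $h\to\sup\mathcal H$, the solutions stay in a compact subinterval of $(-1,1)$ and have bounded derivatives. By the Arzelà–Ascoli theorem, $\mathcal H$ has a largest element $h$. Let $u$ be a corresponding solution.

The derivative of the time-$T$ map at its fixed point $u(0)$ is
$$\exp\int_0^T\frac{\kappa u}{\sqrt{1-u^2}}.$$
If this were not $1$, the implicit function theorem would give a fixed point for slightly larger $h$, contradicting maximality. ∎

**Proposition 4.** *Suppose that $X$ is not $\mathbb S^2\times\mathbb R$. There are a diffeomorphism $(x,y,z):X\to\mathbb R^3$ and a constant $h\ge0$ such that:*

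*(a) the unit vector field $Z=-\nabla z/|\nabla z|$ satisfies $\operatorname{div}Z=h$;*

*(b) the translations of $(x,y)$ by elements of $\mathbb R\times\mathbb Z$ are isometries;*

*(c) there is a one-parameter group of isometries $\psi_t$ with $z\circ\psi_t=z+t$.*

*The isometries in (b) and (c) are left translations.*

*Proof.* For $\mathbb R^2\rtimes_A\mathbb R$, we may assume $\operatorname{tr}A\ge0$, after replacing $(z,A)$ by $(-z,-A)$. Take $(x,y)=w$ and $\psi_t(w,z)=(e^{tA}w,z+t)$. Then $Z=-\partial_z$ and the volume element is $e^{-z\operatorname{tr}A}dx\,dy\,dz$. So (a) holds with $h=\operatorname{tr}A$.

Now let $X=\widetilde{\mathrm{SL}}(2,\mathbb R)$.

*Step 1: coordinates.* The Iwasawa decomposition gives a diffeomorphism $S\times K\to X$, $(\sigma,k)\mapsto\sigma k$. Here $K\cong\mathbb R$ contains the infinite cyclic center, and $S$ is the affine group, with product $(a,b)(x,s)=(a+e^bx,\,b+s)$. We get coordinates $(x,s,y)$, with $y$ parametrizing $K$. Left translations by $S$ and by a generator of the center are
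$$(x,s,y)\mapsto(a+e^bx,\ s+b,\ y),\qquad (x,s,y)\mapsto(x,s,y+T).\tag{3.1}$$
These isometries preserve the frame $e^s\partial_x,\partial_s,\partial_y$ and the forms $ds,dy$. Every function that they preserve is a periodic function of $y$ alone.

In particular $|\nabla y|$ is such a function. After reparametrizing $y$ and changing $T$, we may assume $|\nabla y|=1$. The volume element is then $J(y)e^{-s}dx\,ds\,dy$, with $J>0$ periodic. After replacing $s$ by $s-\log J(y)$, we may assume $J=1$. Neither change affects the form of (3.1).

A vector field invariant under (3.1) has the form $V=v_1(y)e^s\partial_x+v_2(y)\partial_s+v_3(y)\partial_y$. Its divergence is $v_3'-v_2$, that is,
$$\operatorname{div}V=\langle V,\nabla y\rangle'-\langle V,\nabla s\rangle.\tag{3.2}$$

*Step 2: $\nabla s$ is orthogonal to $\nabla y$.* A level set of $y$ is a coset $Sg$, which is congruent to the subgroup $g^{-1}Sg$. The left cosets of this subgroup foliate $X$, and their unit normal field is left-invariant. Its flow consists of right translations, which preserve volume because $X$ is unimodular. So the normal field is divergence-free and these cosets are minimal.

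The level sets of $y$ are therefore minimal. As $|\nabla y|=1$, this says $\operatorname{div}\nabla y=0$. Applying (3.2) to $V=\nabla y$ gives $\langle\nabla y,\nabla s\rangle=0$.

*Step 3: the function $z$.* Apply Lemma 3 to $\kappa(y)=|\nabla s|$. By the integral condition, there is a $T$-periodic function $\varphi$ with $\varphi'=\kappa u/\sqrt{1-u^2}$. Put $z=s-\varphi(y)$. By Step 2,
$$|\nabla z|=\sqrt{\kappa^2+\varphi'^2}=\frac{\kappa}{\sqrt{1-u^2}},\qquad \langle Z,\nabla y\rangle=u,\qquad \langle Z,\nabla s\rangle=-\kappa\sqrt{1-u^2}.$$
So (3.2) gives $\operatorname{div}Z=u'+\kappa\sqrt{1-u^2}=h$. Since $\varphi$ is periodic, (3.1) gives (b) and (c) in the coordinates $(x,y/T,z)$, with $\psi_t$ the left translation by $(0,t)\in S$. ∎

The isometries in (b) and (c) generate a group $\Gamma$ that preserves $dz$ and moves every point into $[0,1]^2\times\{0\}$. Hence $\Gamma$ preserves $Z$, and $M=\sup|\nabla z|$ is finite.

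**Lemma 5.** *In Proposition 4, $h=\mathrm{Ch}(X)$.*

*Proof.* For a domain $D$ with outward unit normal $\nu$, we have $h|D|=\int_{\partial D}\langle Z,\nu\rangle\le P(D)$. So $h\le\mathrm{Ch}(X)$.

Let $Q=[0,1]^2\times[0,L]$, and let $a(t)$ be the area of $[0,1]^2\times\{t\}$. By (b), the fluxes of $Z$ through opposite lateral faces of $Q$ cancel. Hence
$$a(0)-a(L)=h|Q|.$$
As $L>0$ is arbitrary, $a$ is nonincreasing on $[0,\infty)$. The coarea formula then gives
$$L\,a(L)\le\int_0^La(t)\,dt=\int_Q|\nabla z|\le M|Q|.$$
For $k\in\mathbb N$, the box $[0,k]^2\times[0,L]$ has volume $k^2|Q|$ and perimeter $k^2(a(0)+a(L))+O(k)$. Letting $k\to\infty$, we get
$$\mathrm{Ch}(X)\le\frac{a(0)+a(L)}{|Q|}=h+\frac{2a(L)}{|Q|}\le h+\frac{2M}L .$$
Now let $L\to\infty$. ∎

## 4. Proof of the Theorem, except for the radii

If $X=\mathbb S^2\times\mathbb R$, long slabs show that $\mathrm{Ch}(X)=0$, and a totally geodesic sphere shows that $H(X)=0$.

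Otherwise, by Proposition 4 and Lemma 5, the level planes of $z$ have mean curvature $\frac12\mathrm{Ch}(X)$ with respect to the upward normal $-Z$. A closed immersed surface $\Sigma$ touches one of these planes from above, at a minimum point of $z|_\Sigma$. At that point $2|H_\Sigma|\ge\mathrm{Ch}(X)$. So $2H(X)\ge\mathrm{Ch}(X)$. Conversely, (2.1) gives $2H(X)\le I(t)/t$ for every $t$, so $2H(X)\le\mathrm{Ch}(X)$. With Corollary 2, this proves (2) for every $X$.

For (1), Corollary 2 leaves only the equality $2H=\mathrm{Ch}(X)$ to exclude. Let $\Pi$ be the lowest level plane that meets $\Omega$. At each point of $\Pi\cap\partial\Omega$, the inward normal of $\Omega$ is $-Z$. If $2H=\mathrm{Ch}(X)$, the strong maximum principle shows that $\Pi\cap\partial\Omega$ is open in $\Pi$. This set is also compact and nonempty, which is impossible in a plane.

The convergence of the mean curvatures in (3) follows from (2.1) and (2).

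## 5. The radii

**Lemma 6.** *There are constants $r_0,c_0>0$, and a constant $C_R$ for each $R>0$, such that every isoperimetric domain $\Omega$ with $|\Omega|\ge2$ satisfies the following.*

*(i) $\operatorname{Area}(\partial\Omega\cap B(p,R))\le C_R$ for all $p\in X$.*

*(ii) If $U$ is $\Omega$ or $\overline{X\setminus\Omega}$, then $|U\cap B(p,r)|\ge c_0r^3$ for all $p\in U$ and $r\le r_0$.*

*Proof.* By Corollary 2, $I$ is Lipschitz on $[1,\infty)$ with constant $\Lambda=I(1)$. Therefore
$$P(\Omega)\le P(E)+\Lambda|E\triangle\Omega|\qquad\text{whenever }1\le|E|<\infty.\tag{5.1}$$

For (i), take a domain $D$ containing $B(p,R)$ in its interior. By homogeneity, its congruence class can be chosen independently of $p$. Then (5.1) with $E=\Omega\cup D$ gives (i), with $C_R=P(D)+\Lambda|D|$.

For (ii), take $r_0$ below the injectivity radius with $|B(p,r_0)|\le\min\{1,t_0,(c/(2\Lambda))^3\}$. Write $B=B(p,r)$ and $m(r)=|U\cap B|>0$. Apply (5.1) to $E=\Omega\setminus B$ if $U=\Omega$, and to $E=\Omega\cup B$ otherwise. For almost every $r\le r_0$, this gives $\operatorname{Area}(\partial\Omega\cap B)\le m'+\Lambda m$. By (F2),
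$$c\,m^{2/3}\le P(U\cap B)\le2m'+\Lambda m\le 2m'+\tfrac c2m^{2/3}.$$
So $(m^{1/3})'\ge c/12$, and $m(r)\ge(cr/12)^3$. ∎

If $X=\mathbb S^2\times\mathbb R$, set $Z=0$ and let $\Gamma$ be the full isometry group. In every case we now have $|Z|\le1$ and $\operatorname{div}Z=\mathrm{Ch}(X)$, and $\Gamma$ preserves $Z$ and moves every point into a fixed compact set.

For a domain $\Omega$ with outward unit normal $\nu$, consider the nonnegative measure
$$\mu_\Omega=(1-\langle Z,\nu\rangle)\,dA\quad\text{on }\partial\Omega .$$
By the divergence theorem,
$$\mu_\Omega(X)=P(\Omega)-\mathrm{Ch}(X)\,|\Omega|.\tag{5.2}$$

**Lemma 7.** *Let $\Omega_n$ be isoperimetric domains of volume at least $2$, and suppose that $\mu_{\Omega_n}(C)\to0$ for every compact set $C$. Then a subsequence converges in $L^1_{\rm loc}$ to a set $E$ which is $\emptyset$, $X$, or (if $Z\ne0$) a half-space $\{z\ge a\}$.*

*Along this subsequence, each compact subset of $\operatorname{int}E$ eventually lies in $\operatorname{int}\Omega_n$, and each compact subset of $X\setminus E$ eventually lies in $X\setminus\Omega_n$.*

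*Proof.* By Lemma 6(i), a subsequence converges in $L^1_{\rm loc}$ to some set $E$. Let $V$ be a smooth compactly supported vector field with $\langle V,Z\rangle\ge0$. Then
$$\int_{\Omega_n}\operatorname{div}V=\int_{\partial\Omega_n}\langle V,\nu\rangle\ge-\int_{\partial\Omega_n}|V|\,|\nu-Z|.$$
Since $|\nu-Z|^2\le2(1-\langle Z,\nu\rangle)$, the last integral tends to $0$, by the Cauchy–Schwarz inequality and Lemma 6(i). Hence $\int_E\operatorname{div}V\ge0$.

If $Z=0$, this holds for all $V$, so $\chi_E$ is constant. Otherwise, write the volume element as $\rho\,dx\,dy\,dz$. For a test function $f\ge0$, we may take $V$ to be any of
$$\pm(f/\rho)\,\partial_x,\qquad\pm(f/\rho)\,\partial_y,\qquad-(f/\rho)\,\partial_z.$$
This gives $\partial_x\chi_E=\partial_y\chi_E=0$ and $\partial_z\chi_E\ge0$ as distributions. So $E$ has the stated form, up to a null set.

If the last assertion failed for a compact set $C$, Lemma 6(ii) would give, for infinitely many $n$, a fixed positive lower bound for the volume of $\Omega_n\triangle E$ in a small neighborhood of $C$. This contradicts $L^1_{\rm loc}$ convergence. ∎

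*End of the proof of the Theorem.* Suppose that $|\Omega_n|\to\infty$ and that, after passing to a subsequence, the radii are bounded. Write $\mu_n=\mu_{\Omega_n}$, and let $\beta(R)$ be the volume of a ball of radius $R$.

By (5.2) and Corollary 2, $\varepsilon_n=\mu_n(X)/|\Omega_n|$ tends to $0$. Choose $R_n\to\infty$ so slowly that $\varepsilon_n\beta(R_n)\to0$. By Fubini's theorem,
$$\frac1{|\Omega_n|}\int_{\Omega_n}\mu_n(B(p,R_n))\,dp\le\varepsilon_n\beta(R_n).$$
So there are points $p_n\in\Omega_n$ with $\mu_n(B(p_n,R_n))\to0$.

After moving $\Omega_n$ and $p_n$ by elements of $\Gamma$, we may assume that the $p_n$ lie in a fixed compact set. Then Lemma 7 applies, and $E\neq\emptyset$ because $p_n\in\Omega_n$. Thus $E$ is $X$ or a half-space $\{z\ge a\}$. In either case $\operatorname{int}E$ contains balls of every radius; for a half-space this follows from $|\nabla z|\le M$. Each such ball eventually lies in $\Omega_n$, contradicting the bound on the radii. ∎

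## 6. The foliation and approximation theorems

The Theorem is now proved. We finish by deriving the two companion results of [MMPR1].

**The foliation** ([MMPR1, Theorem 1.5]). If $X\cong\mathbb R^3$, the level planes of $z$ foliate $X$ and have constant mean curvature $H(X)$. By Proposition 4(b), each leaf is invariant under free isometric actions of $\mathbb R$ and of $\mathbb Z^2$. By Proposition 4(c), the group $\psi_t$ acts freely and permutes the leaves transitively, and each of its orbits meets each leaf transversely at exactly one point. This is the full statement of that theorem.

**The approximation** ([MMPR1, Theorems 6.2 and 6.3]).

**Proposition 8.** *Suppose that $\mathrm{Ch}(X)>0$, and let $\Omega_n$ be isoperimetric domains with $|\Omega_n|\to\infty$. There are open sets $S_n\subset\partial\Omega_n$ with $\operatorname{Area}(S_n)/P(\Omega_n)\to1$ and the following property. For any $q_n\in S_n$, a subsequence of $q_n^{-1}\Omega_n$ converges to a left translate of $\{z\ge0\}$ whose boundary contains the identity. The boundaries converge smoothly on compact sets.*

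In a semidirect product the only such translate is $\{z\ge0\}$ itself, so there the whole sequence converges.

*Proof.* Since $\mathrm{Ch}(X)>0$, (5.2) and Corollary 2 give $0<\mu_n(X)/P(\Omega_n)\to0$. Choose $R_n\to\infty$ so slowly that $\delta_n=\big(C_{R_n}\mu_n(X)/P(\Omega_n)\big)^{1/2}\to0$. Define
$$S_n=\{q\in\partial\Omega_n:\mu_n(B(q,R_n))<\delta_n\}.$$
This set is open, because the measure of a closed ball is upper semicontinuous in its center. By Fubini's theorem and Lemma 6(i),
$$\int_{\partial\Omega_n}\mu_n(B(q,R_n))\,dA(q)\le C_{R_n}\mu_n(X)=\delta_n^2P(\Omega_n).$$
Hence $\operatorname{Area}(\partial\Omega_n\setminus S_n)\le\delta_nP(\Omega_n)$.

Let $q_n\in S_n$. Moving $\Omega_n$ and $q_n$ by an element of $\Gamma$ does not change $q_n^{-1}\Omega_n$. So we may assume that $q_n\to q$ along a subsequence. Lemma 7 gives a limit $E$ with $q\in\partial E$, and therefore $E=\{z\ge z(q)\}$. For every test function $f$,
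$$\int_{\partial\Omega_n}f\,dA=\int f\,d\mu_n+\int_{\Omega_n}\operatorname{div}(fZ)\longrightarrow\int_E\operatorname{div}(fZ)=\int_{\partial E}f\,dA .$$

We now use Allard's regularity theorem [Al] in its standard form: if closed surfaces have uniformly bounded mean curvature, and their area measures converge to that of a smooth embedded surface with multiplicity one, then they converge locally as $C^{1,\alpha}$ graphs. The mean curvatures here are constant, and bounded by (2.1), so Schauder estimates make the convergence smooth. Thus $q_n^{-1}\Omega_n\to q^{-1}E$, as required. ∎
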